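\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Bor}{\mathsf{B}}
\newcommand{\Dbcoh}{D^b_{\!\mathrm{coh}}}
\newcommand{\Vect}{D^b(\mathrm{Vect})}
\newcommand{\copies}{\text{ copies of }}
\DeclareMathOperator{\Perf}{Perf}
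\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IGr}{IGr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1} (#2).\ }

\begin{document}

\title[Total spaces of isotropic tautological bundles]{Semiorthogonal decompositions on total spaces of isotropic tautological bundles}
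\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pirozhkov decomposed the derived category of the total space of the tautological bundle on a Grassmannian into exceptional objects and copies of the derived category of an affine space. We prove that a decomposition of this shape exists on every symplectic Grassmannian, and that the standard representations of $\SL_n$ and $\Symp_n$ are the only representations of simple groups which admit one. More generally, we decompose the total space of any direct sum of the tautological bundles $U$ and $U^\perp$ on a symplectic or orthogonal Grassmannian, in the whole range where a decomposition can exist. This is an analogue of the Quot formula in types B, C and D. The results hold in every characteristic and have global versions.
\end{abstract}

\maketitle

\section{Introduction}

The blow-up of $\A^n$ at the origin is the total space of $\cO(-1)$ on $\mathbb{P}^{n-1}$. Orlov's formula \cite{Orl92} splits its derived category into $n-1$ exceptional objects and one copy of $\Dbcoh(\A^n)$. Pirozhkov \cite{Pir18} showed that this pattern persists for the tautological bundle $U$ on any Grassmannian $\Gr(k,n)$: in characteristic zero, $\Dbcoh(\Tot(U))$ consists of $\binom{n-1}{k}$ exceptional objects and $\binom{n-1}{k-1}$ copies of $\Dbcoh(\A^n)$.

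His theorem is now a special case of the Quot formula, whose local model is the total space of $U^{\oplus m}$ on $\Gr(k,n)$. That formula was conjectured by Jiang. It was proved by Toda \cite{Tod23} over smooth complex varieties, by Jiang \cite{Jia23} over any base of characteristic zero, and by Jiang and Zong \cite{JZ26} over an arbitrary base. All these results concern the general linear group.

In this paper we treat the other classical groups, over an algebraically closed field of any characteristic. Let $V$ be an $n$-dimensional space with a symplectic form, or with a quadratic form whose polarization is nondegenerate. The Grassmannian $\IGr(k,V)$ of isotropic subspaces carries two tautological bundles $U\subset U^\perp\subset V\otimes\cO$. Their total spaces map to the affine space $\A(V)$. In the symplectic case Pirozhkov's theorem has an exact analogue. Here and below we list the components of a decomposition without specifying their order.

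\begin{introtheorem}[Theorem \ref{thm:symplectic}]
Let $V$ be symplectic of dimension $2r$, and let $1\le k\le r$. Put $N_1=2^{k-1}\binom{r-1}{k-1}$ and $N_0=2^k\binom rk-N_1$. There are semiorthogonal decompositions
\begin{align*}
\Dbcoh(\Tot(U))&=\langle\, N_0\copies\Vect,\ N_1\copies\Dbcoh(\A(V))\,\rangle,\\
\Dbcoh(\Tot(U^\perp))&=\langle\, N_1\copies\Vect,\ N_0\copies\Dbcoh(\A(V))\,\rangle.
\end{align*}
\end{introtheorem}

This completes the list of homogeneous examples.

\begin{introtheorem}[Theorem \ref{thm:classification}]
Let $G$ be a simple simply connected group, $P$ a parabolic subgroup, $V$ a $G$-module, and $0\ne U\subsetneq V$ a $P$-submodule. The category $\Dbcoh(G\times^PU)$ has an $\A(V)$-linear decomposition into exceptional objects and copies of $\Dbcoh(\A(V))$ if and only if $G=\SL(V)$ or $G=\Symp(V)$.
\end{introtheorem}

Thus new building blocks are needed for orthogonal groups and for several copies of $U$. Our main theorem provides them. Fix $a,b\ge0$, put $m=a+b$, and let
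\[
Y_k=\Tot_{\IGr(k,V)}\bigl(U^{\oplus a}\oplus (U^\perp)^{\oplus b}\bigr)\longrightarrow\A(V^{\oplus m}).
\]
Set $e=m$ in the symplectic case and $e=m+2$ in the orthogonal case. The canonical bundle of $Y_k$ is $(\det U)^{d}$, where $d=n-k+1-e$. For $d\ge 0$ define
\[
\mu(d,j)=\sum_{\substack{i+2l=j\\ 0\le i\le d}}\binom di\binom{\lfloor (d-i)/2\rfloor}{l}.
\]

\begin{introtheorem}[Theorem \ref{thm:main}]
There are categories $\cK_s$, independent of $k$, such that for $d\ge0$
\[
\Dbcoh(Y_k)=\bigl\langle\,\mu(d,k-s)\copies\cK_s\,\bigr\rangle_{0\le s\le\min(k,e)}.
\]
For $d\le 0$ no connected component of $Y_k$ admits a nontrivial semiorthogonal decomposition.
\end{introtheorem}

The $\cK_s$ are explicit categories of matrix factorizations (Definition \ref{def:K}). For $b=0$ and $s\le m$, the category $\cK_s$ is a noncommutative desingularization of the variety of $m$-tuples of vectors spanning an isotropic subspace of dimension at most $s$, in the sense of Theorem \ref{thm:main}(2). We do not claim that the $\cK_s$ are indecomposable. All the decompositions are equivariant, so they globalize to the varieties of isotropic subspaces containing the values of given sections (Theorem \ref{thm:global}).

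The case $m=0$ concerns isotropic Grassmannians themselves. Exceptional collections on them were constructed in \cite{KP16}, and full ones on all flag varieties in \cite{SvdK24}; see \cite{AS26,Sha26} for families. We do not use these collections. Instead we view $Y_k$ as the critical locus of a function on a vector bundle over $\Gr(k,V)$, as is done for isotropic Grassmannians in \cite{OT19}, and we vary the stability condition. We rely on the theory of windows \cite{HL15,BFK19} and on the idea of Donovan and Segal \cite{DS14} to use Kapranov's collection as a window. Proposition \ref{prop:strata} is modelled on Toda's decomposition of this window by Hall products \cite{Tod23}. Proposition \ref{prop:shrink} adapts the method of \v{S}penko and Van den Bergh \cite{SVdB21}. The resulting categories are akin to the windows for symplectic groups in \cite{RS19}.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:ordinary} proves an auxiliary decomposition over ordinary Grassmannians, and Section \ref{sec:isotropic} deduces the main theorem. The global version is in Section \ref{sec:global} and the classification in Section \ref{sec:other}.

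\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The ground field $\kk$ is algebraically closed. A variety is a quasiprojective $\kk$-scheme. A \emph{smooth stack} is the quotient of a smooth variety by a linearized action of a smooth affine group. For such a stack we write $D(\cX)$ for $\Dbcoh(\cX)=\Perf(\cX)$, with its enhancement as a stable $\infty$-category. All functors are derived, including $\Hom$. The subcategory \emph{generated} by some objects is the smallest thick subcategory containing them. In a semiorthogonal decomposition $\langle\cA,\cB\rangle$ we have $\Hom(\cB,\cA)=0$.

\subsection{Derived categories of quotient stacks}\label{sub:stacks}
We need two standard lemmas. We recall their proofs to make clear that the characteristic plays no role.

\begin{lemma}\label{lem:generation}
Let $\pi\colon\Tot(N)\to\cS$ be a vector bundle on a smooth stack. Then $\pi^*D(\cS)$ generates $D(\Tot(N))$.
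\end{lemma}
\begin{proof}
For a coherent sheaf $M$ on $\Tot(N)$, write $\pi_*M$ as an increasing union of coherent subsheaves $M_l$ with $N^\vee\cdot M_l\subset M_{l+1}$. The Koszul resolution of $M$, with terms $\pi^*(\Lambda^jN^\vee\otimes\pi_*M)$, is the union over $l$ of its subcomplexes with terms $\pi^*(\Lambda^jN^\vee\otimes M_{l-j})$. The functor $\Hom(M,-)$ commutes with filtered colimits of uniformly bounded complexes. So $M$ is a direct summand of one of these subcomplexes.
\end{proof}

Let $H$ be a smooth affine group, $X$ a representation of $\GL_s\times H$, and $\nu$ a cocharacter of $\GL_s$. Superscripts such as $X^{\le0}$ refer to $\nu$-weights. Let $P\subset\GL_s$ be the parabolic subgroup with Lie algebra $\mathfrak{gl}_s^{\le0}$, let $P_0$ be the centralizer of $\nu$, and let $P_u$ be the unipotent radical of $P$. Take an invariant open set $Z\subset X^0$ and its preimage $S\subset X^{\le0}$. We get stacks and maps
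\[
\cZ=[Z/P_0\times H],\qquad \cS=[S/P\times H],\qquad \cZ\xrightarrow{\ \sigma\ }\cS\xrightarrow{\ q\ }\cZ .
\]
Every object $M$ on $\cZ$ is the direct sum of its components $M_v$ of $\nu$-weight $v$.

\begin{lemma}[{cf.~\cite[\S3]{HL15}}]\label{lem:weights}\leavevmode
\begin{enumerate}
\item The object $q_*\cO_\cS$ is represented by a complex with terms $\cO_Z\otimes\kk[X^{<0}]\otimes\kk[P_u]^{\otimes j}$, $j\ge0$. If $M,M'\in D(\cZ)$ have weights $v,v'$, then $\Hom(q^*M,q^*M')=\Hom(M,M'\otimes q_*\cO_\cS)$ is zero for $v<v'$ and equals $\Hom(M,M')$ for $v=v'$.
\item Every $E\in D(\cS)$ has a finite filtration with factors $q^*(\sigma^*E)_v$, in which the lower weights form the subobjects.
\item Let $\iota\colon\cS\to\cU$ be a closed embedding into a smooth stack, with normal bundle $N$. For $E,E'\in D(\cU)$ the map $\Hom_\cU(E,E')\to\Hom_{\cU\setminus\cS}(E,E')$ is an isomorphism provided that
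\[
\Hom_\cS\bigl(\iota^*E,\ \iota^*E'\otimes\det N\otimes(S^lN^\vee)^\vee\bigr)=0\quad\text{for all }l\ge0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The complex in (1) is the Hochschild complex of $P_u$. Its weights are nonnegative, and its part of weight zero is quasi-isomorphic to $\cO_Z$. In view of (1), it suffices to prove (2) for vector bundles. If $v$ is the lowest weight of $\sigma^*E$, the sections of weight $v$ define an equivariant map $q^*(\sigma^*E)_v\to E$. It is injective on the fibers along $Z$, hence on all fibers, and we conclude by induction on the rank. The complexes in (3) are, up to a shift, the factors of the standard filtration on local cohomology along $\cS$.
\end{proof}

\subsection{Kapranov's window}\label{sub:window}
Let $R$ be the standard representation of $\GL_s$, with basis $v_1,\dots,v_s$ of weights $\epsilon_1,\dots,\epsilon_s$. Let $\Bor$ be the lower triangular Borel subgroup and $\rho=(s-1,\dots,1,0)$. For $x\in\Z^s$ put $I(x)=\mathrm{R}\Ind_\Bor^{\GL_s}(x-\rho)$. If $\chi$ is dominant, then $I(\chi+\rho)$ is the Schur module $\nabla(\chi)$ by Kempf's theorem. We write $\Delta(\chi)$ for the Weyl module and $B_{s,c}$ for the set of dominant weights in $[0,c]^s$. We use three facts from \cite{Jan03}.
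\begin{itemize}
\item[(R1)] $\Hom(\Delta(\chi),\nabla(\chi'))$ is $\kk$ for $\chi=\chi'$ and zero otherwise (II.4.13). Hence $\Hom(\Delta(\chi),M)=0$ unless $M$ has a dominant weight $\ge\chi$ in the dominance order. Also, the modules $\nabla(\chi)$ are exceptional, and $\Hom(\nabla(\chi),\nabla(\chi'))=0$ unless $\chi\ge\chi'$.
\item[(R2)] If $x\in[0,c+s-1]^s$, then all weights of the cohomology of $I(x)$ lie in $[0,c]^s$. Indeed, by strong linkage (II.6.13), if $\chi$ is the highest weight of a composition factor, then $\chi+\rho$ is dominated by the decreasing rearrangement of $x$.
\item[(R3)] For dominant $\nu$, the part of $\nabla(\chi)$ of highest $\nu$-weight is the Schur module of weight $\chi$ for the Levi subgroup $P_0$ (II.5.21).
\end{itemize}

For an open substack $\cU\subset[X/\GL_s\times H]$ and $c\ge0$, let $\cW_c(\cU)\subset D(\cU)$ be generated by the bundles $\cO\otimes M$, where $M$ is a representation of $\GL_s\times H$ whose $\GL_s$-weights lie in $[0,c]^s$. It is also generated by the $\nabla(\chi)$, $\chi\in B_{s,c}$, tensored with representations of $H$. All our subcategories will be closed under tensoring with representations of $H$, and we usually omit such factors.

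\begin{lemma}\label{lem:koszul}
Let $X'\subset X$ be a $\Bor\times H$-stable subspace, and let $g\colon[X'/\Bor\times H]\to[X/\GL_s\times H]$ be the natural proper map. Let $\ell^\chi$ be the line bundle of weight $\chi\in\Z^s$. The cone of the natural map $\cO\otimes I(\chi+\rho)\to g_*\ell^\chi$ lies in the subcategory generated by the objects $\cO\otimes I(\chi+\rho-\gamma)$, where $\gamma$ is a weight of $\Lambda^{>0}(X/X')$.
\end{lemma}
\begin{proof}
Take the Koszul resolution of $X'$ in $X$, filter its terms by weights, and push forward along the flag bundle $[X/\Bor\times H]\to[X/\GL_s\times H]$.
\end{proof}

\subsection{Relative semiorthogonal decompositions}
Categories and functors are \emph{$\cS$-linear} if they are modules and module maps over $\Perf(\cS)$. Perfect complexes are dualizable, so adjoints of linear functors are linear. In particular, the projection functors of a linear decomposition are linear. We need the following form of base change, cf.~\cite{Kuz11}.

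\begin{lemma}\label{lem:basechange}
Let $p\colon\cY\to\cS$ be a projective morphism of smooth stacks, $X\to\cS$ a morphism from a variety, and $\cY_X$ the derived fiber product. Then
\[
\Perf(\cY_X)\simeq D(\cY)\otimes_{D(\cS)}\Perf(X).
\]
Hence an $\cS$-linear decomposition of $D(\cY)$ with components $\cA_i$ induces a decomposition of $\Perf(\cY_X)$ with components $\cA_i\otimes_{D(\cS)}\Perf(X)$.
\end{lemma}
\begin{proof}
The natural functor from right to left is fully faithful, because the perfect complexes $p_*(E^\vee\otimes E')$ commute with derived base change. Its image contains all powers of a relatively ample line bundle tensored with $\Perf(X)$, and these generate.
\end{proof}

\subsection{Matrix factorizations}
Let $\cV$ be a smooth stack with a line bundle $\cO(1)$ and a section $w$ of it. For a smooth stack $\cY$ over $\cV$, let $i\colon\cY_0\to\cY$ be the derived zero locus of $w$. For a thick $\cV$-linear subcategory $\cC\subset D(\cY)$ put
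\[
\cC_0=\{E\in\Dbcoh(\cY_0): i_*E\in\cC\},
\]
and let $\MF(\cC)$ be the quotient of $\cC_0$ by the subcategory generated by $i^*\cC$. There is a functorial triangle $i^*i_*E\to E\xrightarrow{u}E(-1)[2]$, and $i_*u=0$. It follows that
\begin{equation}\label{eq:homMF}
\Hom_{\MF(\cC)}(E,E')=\operatorname*{colim}_l\Hom_{\cY_0}(E,E'(-l)[2l]).
\end{equation}
The first part of the next lemma is well known; compare \cite[\S2]{PT24}.

\begin{lemma}\label{lem:MF}\leavevmode
\begin{enumerate}
\item A $\cV$-linear equivalence $\cC\simeq\cC'$ induces $\MF(\cC)\simeq\MF(\cC')$. A $\cV$-linear decomposition $\cC=\langle\cA,\cB\rangle$ induces $\MF(\cC)=\langle\MF(\cA),\MF(\cB)\rangle$.
\item Every object of $\cC_0$ which is perfect on $\cY_0$ vanishes in $\MF(\cC)$, provided that
\begin{equation}\label{eq:bounded}
\text{for each }M\in D(\cY)\text{ we have }\Hom(\cO,M(-l))=0\text{ for }l\gg0.
\end{equation}
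\end{enumerate}
\end{lemma}
\begin{proof}
The category $\cC_0$ is the category of modules in $\cC$ over the Koszul algebra $[\cO(-1)\xrightarrow{w}\cO]\in D(\cV)$, and $i^*\cC$ consists of the free modules. So both depend only on the linear category $\cC$. The projection functors act on modules, which gives $\cC_0=\langle\cA_0,\cB_0\rangle$. This passes to the quotients by \eqref{eq:homMF}. For (2), apply \eqref{eq:homMF} with $E'=E$ and \eqref{eq:bounded} with $M=i_*(E^\vee\otimes E)$.
\end{proof}

The following form of Kn\"orrer periodicity is due to Isik \cite{Isi13} and Shipman \cite{Shi12}. We deduce the version we need from the affine case, which is known in every characteristic.

\begin{theorem}\label{thm:knorrer}
Let $N$ be a vector bundle on a smooth stack $\cS$, and let $\cZ$ be the zero locus of a regular section of $N^\vee$. Let $\cY=[\Tot(N)/\Gm]$, where $\Gm$ scales the fibers, and let $w$ be the fiberwise linear function given by the section. Then there is an $\cS$-linear equivalence $D^b_{\!\mathrm{coh}}(\cZ)\simeq\MF(D(\cY))$.
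\end{theorem}
\begin{proof}
Let $j\colon[\Tot(N|_\cZ)/\Gm]\to\cY_0$ be the inclusion, $\pi$ the projection of its source to $\cZ$, and $\Phi=j_*\pi^*$.

If $N=0$, then $\cO_{\cY_0}=\cO\oplus\cO(-1)[1]$, and $\Hom(\Phi M,\Phi M'(-l)[2l])=\Hom(M,M')$ for $l\ge0$. Every object is built from its cohomology sheaves, which are sums of sheaves $\Phi M(l)$, and $\Phi M(l)\simeq\Phi M[2l]$ in $\MF$. So $\Phi$ is an equivalence.

Let $N\neq0$. If $\cS$ is an affine variety and $N$ is trivial, then $\Phi$ is an equivalence by \cite[\S7]{BS15}. In general, the right adjoint $\Psi=\pi_*j^!$ commutes with smooth base change on $\cS$. For $M\in D(\cY)$ the complex $j^!i^*M$ is perfect, because $i$ and $ij$ are regular embeddings. Functions on $\Tot(N|_\cZ)$ have nonnegative degrees, so $\Psi(i^*M(-l))=0$ for $l\gg0$. Hence for each $E$ the sequence $\Psi(E(-l)[2l])$ stabilizes. By \eqref{eq:homMF}, its stable value $\Psi_\infty E$ represents $\Hom_{\MF}(\Phi(-),E)$.

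The following assertions are local on $\cS$, so they follow from the affine case: $\Psi_\infty E$ is bounded and coherent; the unit $M\to\Psi_\infty\Phi M$ is an isomorphism; the counit $\Phi\Psi_\infty E\to E(-l)[2l]$ has a perfect cone. Since $\cY$ satisfies \eqref{eq:bounded}, Lemma \ref{lem:MF}(2) finishes the proof.
\end{proof}

\section{Total spaces on ordinary Grassmannians}\label{sec:ordinary}

Fix a smooth affine group $H$ and three representations $V,W,A$ of it, with $\dim V=n$ and $\dim W=m$. The group $H$ and the space $A$ are passive parameters in this section. Let $T(R)\subset R\otimes R$ be one of three functors: zero, the alternating tensors, or the symmetric tensors. We let $H$ act on $T(R)$ through a fixed character. Put
\[
F(R)=\Hom(W,R)\oplus T(R).
\]
Let $e=m$ in the alternating case and $e=m+2$ in the symmetric case. The weights of $F(R)$ are the $\epsilon_j$, each $m$ times, the $\epsilon_j+\epsilon_l$ with $j<l$ if $T\ne0$, and the $2\epsilon_j$ in the symmetric case. For $\dim R=s$ their sum is $(f(s),\dots,f(s))$, where
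\[
f(s)=m\ \text{ if }T=0,\qquad f(s)=s-1+e\ \text{ otherwise.}
\]
Consider
\[
X_s=A\times\Hom(R,V)\times F(R),\qquad\cX_s=[X_s/\GL_s\times H],\qquad\cV=[(A\times F(V))/H].
\]
We write points of $X_s$ as $(\alpha,\psi,\varphi,\beta)$. Applying $F(\psi)$ to $(\varphi,\beta)$ gives a morphism $\cX_s\to\cV$. There are two open substacks of $\cX_s$:
\[
\cX_s^+=\{\psi\text{ is injective}\},\qquad\cX_s^-=\{(\varphi,\beta)\colon W\oplus R^\vee\to R\text{ is surjective}\}.
\]
The first is the quotient by $H$ of $A\times\Tot_{\Gr(s,V)}F(U)$. We shall decompose its derived category in terms of the categories
\[
\cC_s^c=\cW_c(\cX_s^-).
\]

Everything in this section is $\cV$-linear. For subcategories this follows from Lemma \ref{lem:generation}. The functors will be built from restrictions and from pullbacks and pushforwards along the maps of \S\ref{sub:stacks}. These are maps over $\cV$, since a $\GL_s$-invariant morphism factors on $X^{\le0}$ through the projection to $X^0$.

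\begin{lemma}\label{lem:plus}
For $k\le n$ the restriction $\cW_{n-k}(\cX_k)\to D(\cX_k^+)$ is an equivalence.
\end{lemma}
\begin{proof}
Put $c=n-k$. We remove the strata $\dim\ker\psi=i$ for $i=k,\dots,1$ in turn. Each has the form $\cS$ of \S\ref{sub:stacks} for $\nu=(0^{k-i},(-1)^i)$. Its normal bundle $\Hom(\ker\psi,\coker\psi)$ has rank $i(c+i)$ and weight $1$. Objects of $\cW_c$ have weights in $[-ci,0]$. So in Lemma \ref{lem:weights}(3) the source has weights $\le0$ and the target has weights $\ge i^2$. By Lemma \ref{lem:weights} the restriction is fully faithful.

The diagonal of $\Gr(k,V)$ has a Koszul resolution with terms $\Lambda^j(U\boxtimes(V/U)^\vee)$. These are filtered by external products in which the representation of $\GL(U)$ has weights in $[0,c]^k$. So such representations generate $D([\Gr(k,V)/H])$, and the restriction is essentially surjective by Lemma \ref{lem:generation}.
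\end{proof}

\begin{lemma}\label{lem:twist}
If $c\ge0$ and $c+s\ge f(s)$, then $\cC_s^c\otimes\det R=\cC_s^c$.
\end{lemma}
\begin{proof}
Let $s\ge1$, and let $\chi\in[1,c+1]^s$ be dominant with $\chi_1=c+1$. Then $\chi+\rho$ has first coordinate $c+s$, and its other coordinates lie in $[1,c+s-1]$. Apply Lemma \ref{lem:koszul} to the subspace $X'$ where $(\varphi,\beta)\in F(\langle v_2,\dots,v_s\rangle)$. The object $g_*\ell^\chi$ vanishes on $\cX_s^-$. Each weight $\gamma$ has first coordinate in $[1,f(s)]$ and other coordinates in $\{0,1\}$. So $\chi+\rho-\gamma\in[0,c+s-1]^s$, and $\nabla(\chi)\in\cC^c_s$ by (R2).

This proves $\cC_s^c\otimes\det R\subset\cC_s^c$. The duality $E\mapsto E^\vee\otimes(\det R)^c$ preserves $\cC_s^c$ and gives the opposite inclusion.
\end{proof}

The next proposition does not assume any relation between $c$ and $n$.

\begin{proposition}\label{prop:strata}
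Let $k,c\ge0$ and suppose that $d=c+k-f(k)\ge0$. Then
\[
\cW_c(\cX_k)=\Bigl\langle\,\tbinom di\copies\cC_{k-i}^c\,\Bigr\rangle_{0\le i\le k}.
\]
\end{proposition}
\begin{proof}
Let $\cU_i\subset\cX_k$ be the open substack where $\coker(\varphi,\beta)$ has dimension at most $i$. Then $\cU_0=\cX_k^-$ and $\cU_k=\cX_k$. It suffices to show, for $1\le i\le k$ and $s=k-i$, that
\begin{equation}\label{eq:onestratum}
\cW_c(\cU_i)=\bigl\langle\,\tbinom di\copies\cC_s^c,\ \cW_c(\cU_{i-1})\,\bigr\rangle.
\end{equation}

\step{1}{the stratum}
Let $\nu=(1^i,0^s)$, $R'=\langle v_{i+1},\dots,v_k\rangle$ and $L=R/R'$. Then $X_k^{\le0}=A\times\Hom(R,V)\times F(R')$ and $X_k^0=X_s$. In \S\ref{sub:stacks} choose $Z$ so that $\cZ=B\GL_i\times\cX_s^-$.

The stack $[X_k^{\le0}/P\times H]$ is the relative Grassmannian of rank $i$ quotients of $\coker(\varphi,\beta)$ over $\cX_k$. Its part over $\cU_i$ is $\cS$, and $\iota\colon\cS\to\cU_i$ is a proper monomorphism. So $\iota$ is a closed embedding, with complement $\cU_{i-1}$. We may assume that $\cS$ is nonempty. The normal bundle fits into an exact sequence
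\[
0\to\Hom(R',L)\to F(R)/F(R')\to N\to0 .
\]
Hence $\sigma^*N$ has positive $\nu$-weights, and its $\GL_i$-weights lie in $\Z_{\ge0}^i$. Its determinant has $\GL_i$-weight $(t,\dots,t)$, where $t=f(k)-s\ge0$. By Lemma \ref{lem:weights}(1), the $\GL_i$-weights of $q_*\cO_\cS$ also lie in $\Z^i_{\ge0}$.

Let $\Pi$ be the set of dominant weights in $[t,c]^i$. It has $\binom{c-t+i}{i}=\binom di$ elements. For $\eta\in\Pi$ define
\[
\Phi_\eta\colon\cC_s^c\to D(\cU_i),\qquad M\mapsto\iota_*q^*(\nabla(\eta)\boxtimes M).
\]

\step{2}{the images lie in the window}
If $\Pi\ne\varnothing$, then $c+s\ge f(k)\ge f(s)$. By Lemma \ref{lem:twist}, the category $\cC_s^c$ is then generated by the bundles $\nabla(\chi')$ with $\chi'\in[i,c+i]^s$. Put $\chi=(\eta,\chi')$ and $X'=X_k^{\le0}$. The object $\Phi_\eta(\nabla(\chi'))$ is the restriction of $g_*\ell^\chi$ to $\cU_i$.

The first $i$ coordinates of $\chi+\rho$ lie in $[f(k),c+k-1]$, and the last $s$ lie in $[i,c+k-1]$. A weight $\gamma$ of $\Lambda^\bullet(F(R)/F(R'))$ has its first $i$ coordinates in $[0,f(k)]$ and its last $s$ in $[0,i]$. So $\chi+\rho-\gamma\in[0,c+k-1]^k$. By Lemma \ref{lem:koszul} and (R2), the image of $\Phi_\eta$ lies in $\cW_c(\cU_i)$.

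\step{3}{semiorthogonality}
The functor $\iota^*\iota_*$ is filtered by the functors $(-)\otimes\Lambda^lN^\vee[l]$, and those with $l>0$ strictly lower the $\nu$-weights. So for $|\eta|\le|\eta'|$ Lemma \ref{lem:weights} gives
\[
\Hom(\Phi_\eta M,\Phi_{\eta'}M')=\Hom_{\GL_i}(\nabla(\eta),\nabla(\eta'))\otimes\Hom(M,M').
\]
By (R1), the functors $\Phi_\eta$ are fully faithful. Their images are semiorthogonal when $\Pi$ is ordered by decreasing size, and then by a decreasing order refining dominance. Let $\cA$ be the subcategory that they generate.

\step{4}{the complement}
Let $\cP\subset D(\cZ)$ be generated by $\nabla(\eta)\boxtimes\cC_s^c$ for $\eta\in\Pi$. Let $\cQ$ be generated by $\Delta(\eta)\boxtimes\cC_s^c$ for $\eta\in B_{i,c}\setminus\Pi$. Such an $\eta$ has $\eta_i<t$, and so does every weight dominating it. By (R1), there are no morphisms from $\cQ$ to a bounded below quasicoherent complex whose $\GL_i$-weights lie in $[t,\infty)^i$. This class of complexes is stable under tensoring with $q_*\cO_\cS$. By Lemma \ref{lem:weights}(1),(2), for $E,E'\in D(\cS)$ we get
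\begin{equation}\label{eq:vanishing}
\Hom_\cS(E,E')=0\quad\text{if }\sigma^*E\in\cQ\text{ and }\sigma^*E'\text{ has $\GL_i$-weights in }[t,\infty)^i.
\end{equation}
Put $\cB=\{E\in\cW_c(\cU_i):\sigma^*\iota^*E\in\cQ\}$. By \eqref{eq:vanishing} and adjunction, $\Hom(\cB,\cA)=0$. Objects of $\cW_c(\cU_i)$ have $\GL_i$-weights in $\Z^i_{\ge0}$. So Step 1, \eqref{eq:vanishing} and Lemma \ref{lem:weights}(3) show that the restriction $\cB\to\cW_c(\cU_{i-1})$ is fully faithful.

\step{5}{completeness}
The pair $\langle\cP,\cQ\rangle$ is semiorthogonal. By induction on the dominance order, it contains $M\boxtimes\cC_s^c$ for every representation $M$ of $\GL_i$ with weights in $[0,c]^i$. Hence it contains $\sigma^*\iota^*E$ for every $E\in\cW_c(\cU_i)$.

Suppose $E\notin\cB$. Let $v$ be the largest integer such that $E_v=(\sigma^*\iota^*E)_v$ is not in $\cQ$. Choose a map $E_v\to M$ with fiber in $\cQ$, where $M\in\cP$ has weight $v$. We compute $\Hom(\iota^*E,q^*M)$ by the filtration of Lemma \ref{lem:weights}(2). The weights above $v$ contribute nothing by \eqref{eq:vanishing}. The weights below $v$ contribute nothing by Lemma \ref{lem:weights}(1). Thus
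\[
\Hom(E,\iota_*q^*M)=\Hom(E_v,M),
\]
and our map lifts to $E\to\iota_*q^*M\in\cA$. Let $E'$ be the fiber of the lift. It lies in $\cW_c(\cU_i)$ by Step 2. The object $\sigma^*\iota^*\iota_*q^*M$ is the sum of $M$ and of terms of weight less than $v$. So $E'_{v'}\in\cQ$ for all $v'\ge v$. All weights lie in $[0,ci]$, so after finitely many repetitions we reach an object of $\cB$.

Therefore $\cW_c(\cU_i)=\langle\cA,\cB\rangle$. The image of $\cB$ in $\cW_c(\cU_{i-1})$ is thick. It contains the generators, since $\cA$ restricts to zero. This proves \eqref{eq:onestratum}.
\end{proof}

For $T\ne0$ the stacks $\cX_s^-$ have symplectic or orthogonal stabilizers, and the categories $\cC_s^c$ decompose further. Put
\[
c_s=\Bigl\lfloor\frac{n+e-s}{2}\Bigr\rfloor,\qquad\cM_s=\cC_s^{c_s}.
\]

\begin{proposition}\label{prop:shrink}
Suppose that $T\ne0$, $s\le n$, $f(s)\le n$ and $c>c_s$. Then $\cC_s^c=\langle\,\cC_{s-2}^c,\ \cC_s^{c-1}\,\rangle$, where the first component is omitted for $s\le1$.
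\end{proposition}
\begin{proof}
The hypotheses give
\begin{equation}\label{eq:ineq}
c\ge1,\qquad c\ge e,\qquad n\le 2c+s-1-e.
\end{equation}
In particular, Lemma \ref{lem:twist} applies to $\cC_s^{c-1}$. So this category contains $\nabla(\chi)$ for all $\chi\in B_{s,c}$, except possibly for those of the form $\chi=(c,\chi',0)$ with $\chi'\in B_{s-2,c}$. This settles the case $s\le1$. Let $s\ge2$.

\step{1}{the functor}
Let $\nu=(1,0,\dots,0,-1)$. The subspace $X_s^{\le0}$ is given by
\begin{equation}\label{eq:attractor}
v_1^\vee\circ\varphi=0,\qquad\beta(v_1^\vee)=\beta_{1s}v_s,\qquad\psi(v_s)=0 .
\end{equation}
Under the first two conditions the matrix of $(\varphi,\beta)$ is block triangular. It is surjective if and only if $\beta_{1s}\ne0$ and the middle block is surjective. So the part of $X_s^{\le0}$ over $\cX_s^-$ is the preimage of an open set $Z\subset X^0_s$, and the resulting map $h\colon\cS\to\cX_s^-$ is proper.

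The last factor of $P_0=\Gm\times\GL_{s-2}\times\Gm$ acts simply transitively on the nonzero values of $\beta_{1s}$. Hence $\cZ=B\Gm\times\cX_{s-2}^-$, where $B\Gm$ carries the line bundle $\ell^{\epsilon_1}$. Define
\[
\Theta(M)=h_*q^*(\ell^{c\epsilon_1}\boxtimes M).
\]
For $E\in\cC_s^c$ the weights of $E|_\cZ$ are at most $c$. Write its part of weight $c$ as $\ell^{c\epsilon_1}\boxtimes\Xi(E)$. By Lemma \ref{lem:weights},
\begin{equation}\label{eq:adj}
\Hom(E,\Theta M)=\Hom(\Xi E,M).
\end{equation}
The functor $\Xi$ kills $\cC_s^{c-1}$, so $\Hom(\cC_s^{c-1},\Theta M)=0$. For $\chi=(c,\chi',0)$ we have $\Xi\nabla(\chi)=\nabla(\chi')$ by (R3).

\step{2}{the cone of the unit}
We claim that the cone of the unit $\nabla(\chi)\to\Theta\nabla(\chi')$ lies in $\cC_s^{c-1}$. Let $X'=X_s^{\le0}$, and let $X''\supset X'$ be defined by the first two conditions in \eqref{eq:attractor}. With the notation of Lemma \ref{lem:koszul}, the unit is the composition of the natural maps
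\[
\nabla(\chi)\to g''_*\ell^\chi\to g'_*\ell^\chi .
\]
The vector $x=\chi+\rho$ has $x_1=c+s-1$ and $x_s=0$, and its other coordinates lie in $[1,c+s-2]$. A weight $\gamma$ of $\Lambda^\bullet(X_s/X'')$ has $0\le\gamma_1\le s-2+e$ and $\gamma_s=0$, and its other coordinates lie in $\{0,1\}$. On $\Lambda^{>0}$ we have $\gamma_1\ge1$, and then $x-\gamma\in[0,c+s-2]^s$. So the cone of the first map lies in $\cC_s^{c-1}$ by Lemma \ref{lem:koszul} and (R2).

The quotient $X''/X'$ has the weight $-\epsilon_s$ with multiplicity $n$. By the Koszul resolution, the cone of the second map is built from the objects $g''_*\ell^{\chi+j\epsilon_s}$ with $1\le j\le n$. By \eqref{eq:ineq} we can write
\[
j=j_1+j_2,\qquad1\le j_1\le c+1-e,\qquad0\le j_2\le c+s-2 .
\]
On the part of $X''$ over $\cX_s^-$, the semi-invariant function $\beta_{1s}$ trivializes $\ell^{\epsilon_1+\epsilon_s}$ up to a character of $H$. We may therefore replace $\chi+j\epsilon_s$ by $\chi-j_1\epsilon_1+j_2\epsilon_s$. Now $x-j_1\epsilon_1+j_2\epsilon_s-\gamma$ lies in $[0,c+s-2]^s$ for every $\gamma$ as above, including $\gamma=0$. Lemma \ref{lem:koszul} and (R2) prove the claim.

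\step{3}{conclusion}
By Step 2, $\Theta(\cC_{s-2}^c)$ lies in $\cC_s^c$ and generates it together with $\cC_s^{c-1}$. Step 2 and \eqref{eq:adj} also give
\[
\Hom(\Theta\nabla(\chi'),\Theta M)=\Hom(\nabla(\chi),\Theta M)=\Hom(\nabla(\chi'),M),
\]
and this identification is inverse to the map induced by $\Theta$. So $\Theta$ is fully faithful on $\cC_{s-2}^c$.
\end{proof}

\begin{proposition}\label{prop:ordinary}
Suppose that $T\ne0$, $k\le n$ and $d=n-k+1-e\ge0$. Then there is a $\cV$-linear decomposition
\[
D(\cX_k^+)=\bigl\langle\,\mu(d,k-s)\copies\cM_s\,\bigr\rangle_{0\le s\le k}.
\]
\end{proposition}
\begin{proof}
Put $c=n-k$. By Lemma \ref{lem:plus} and Proposition \ref{prop:strata}, the category $D(\cX_k^+)$ consists of $\binom di$ copies of $\cC_{k-i}^c$ for $0\le i\le\min(k,d)$. One computes $c-c_{k-i}=\lfloor(d-i)/2\rfloor$. Passing from $(s,c)$ to either $(s-2,c)$ or $(s,c-1)$ decreases $c-c_s$ by one. So repeated use of Proposition \ref{prop:shrink} splits $\cC_{k-i}^c$ into $\binom{\lfloor(d-i)/2\rfloor}{l}$ copies of $\cM_{k-i-2l}$ for $0\le 2l\le k-i$.
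\end{proof}

\begin{remark}
For $T=0$, Lemma \ref{lem:plus} and Proposition \ref{prop:strata} give the local model of the Quot formula. We shall need only $m\le1$ and $A=0$. Then $\cX_s^-$ is empty for $s>m$. By Lemma \ref{lem:generation}, $\cC_0^c=D(BH)$, and $\cC_1^c=D([\Hom(W,V)/H])$ when $m=1$. This recovers the decompositions of Kapranov and Pirozhkov, equivariantly and in every characteristic.
\end{remark}

\section{Total spaces on isotropic Grassmannians}\label{sec:isotropic}

Let $V$ be symplectic or orthogonal as in the introduction. Take for $T$ the alternating or the symmetric tensors, respectively. The form is then an element $\omega\in T(V)^\vee$. We write $(\cdot,\cdot)$ for the symplectic form or for the polarization of the quadratic form.

Let $W=W_1\oplus W_2$ with $\dim W_1=a$ and $\dim W_2=b$, and write $\varphi=(\varphi_1,\varphi_2)$. Put $A=\Hom(W_2,V)^\vee$. Let $H_0$ be either trivial or equal to $\Aut(V,\omega)\times\GL(W_1)\times\GL(W_2)$. Put $H=H_0\times\Gm$, where $\Gm$ scales $\varphi_2$ and $\beta$ and fixes $\alpha,\psi,\varphi_1$. The function
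\[
w=\langle\omega,T(\psi)\beta\rangle+\langle\alpha,\psi\varphi_2\rangle
\]
on $X_s$ is pulled back from a section of the line bundle $\cO(1)$ on $\cV$ given by this grading.

\begin{definition}\label{def:K}
For $s\le n/2$ with $f(s)\le n$, put $\cK_s=\MF(\cM_s)$.
\end{definition}

The following lemma bounds the number of different building blocks independently of $k$.

\begin{lemma}\label{lem:vanishing}
If $s>e$, then $\cK_s=0$.
\end{lemma}
\begin{proof}
We may assume that $\cX_s^-$ is nonempty. Then $s\ge2$ and $w\neq0$.

\step{1}{reduction to perfectness}
We check \eqref{eq:bounded} for $\cX_s^-$. It holds for $\cX_s$, since $X_s$ is affine and its functions have nonnegative degrees. Coherent sheaves extend from $\cX_s^-$ to $\cX_s$. So by Lemmas \ref{lem:generation} and \ref{lem:twist}, any object of $D(\cX_s^-)$ lies in $\cC_s^c$ for $c\gg0$, and so does $\cO$. Proposition \ref{prop:strata} embeds $\cC_s^c$ linearly into $D(\cX_s)$, which gives \eqref{eq:bounded} for $\cX^-_s$.

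By Lemma \ref{lem:MF}(2), it remains to show that every $E\in(\cM_s)_0$ is perfect. Suppose that $E$ is not perfect at a point $x=(\alpha,\psi,\varphi,\beta)$. Then the hypersurface $w=0$ is singular at $x$, so $dw(x)=0$.

\step{2}{a fixed point}
Since $s>e$, there is a nonzero $\xi\in R^\vee$ with $\xi\circ\varphi=0$ and $\beta(\xi,\xi)=0$. The vector $\beta(\xi)$ is nonzero, because $(\varphi,\beta)$ is surjective. After acting by $\GL_s$ we may assume that $\xi=v_1^\vee$ and $\beta(\xi)=v_s$.

For $y\in V$, the derivative of $w$ in the direction $\xi\otimes y\in\Hom(R,V)$ is $\pm(y,\psi(v_s))$. Hence $\psi(v_s)=0$, and $x$ satisfies \eqref{eq:attractor}. Let $\nu=(1,0,\dots,0,-1)$, and let $x_0\in X_s^0$ be the projection of $x$. It is a limit of the $\nu$-orbit of $x$. It lies over $\cX_s^-$ by Step 1 of Proposition \ref{prop:shrink}. The locus where $E$ is not perfect is closed and invariant, so it contains $x_0$.

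\step{3}{a Clifford module}
Let $\Sigma\cong V\times V$ be the affine space through $x_0$ along which only $\psi(v_1)$ and $\psi(v_s)$ vary. The cocharacter $\nu$ acts on the two factors with weights $-1$ and $1$, and $w|_\Sigma=\pm(\psi(v_1),\psi(v_s))$. Let $E'$ be the derived restriction of $E$ to the quadric cone $\Sigma_0=\{w|_\Sigma=0\}$. It is bounded, coherent, $\nu$-equivariant, and not perfect at the vertex $x_0$. Writing $\kk$ for the skyscraper at $x_0$, we have a long exact sequence
\[
\cdots\to\Ext^{j-2}_{\Sigma_0}(E',\kk)\xrightarrow{\ u\ }\Ext^j_{\Sigma_0}(E',\kk)\to\Ext^j_\Sigma(i_*E',\kk)\to\cdots
\]
which preserves $\nu$-weights. The third term is dual to the fiber of $i_*E\in\cM_s$ at $x_0$. So its weights lie in $[-c_s,c_s]$, and it vanishes for $j\gg0$. By induction on $j$, the weights of $\Ext^j_{\Sigma_0}(E',\kk)$ also lie in $[-c_s,c_s]$. The map $u$ is bijective in large degrees and $E'$ is not perfect, so $M=\Ext^\bullet_{\Sigma_0}(E',\kk)[u^{-1}]$ is nonzero.

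The algebra $\Ext^\bullet_{\Sigma_0}(\kk,\kk)$ is the Koszul dual of the quadric, that is, its graded Clifford algebra. It is generated by two exterior algebras, on elements $\theta_1,\dots,\theta_n$ of weight $1$ and $\theta'_1,\dots,\theta'_n$ of weight $-1$, with $\theta_j\theta_l'+\theta_l'\theta_j=\delta_{jl}u$. After inverting $u$ it becomes a matrix algebra over $\kk[u^{\pm1}]$. So it acts faithfully on the nonzero graded module $M$. In particular $\theta_1\cdots\theta_n$ acts nontrivially, and $M$ has two weights which differ by $n$. This is impossible, since $2c_s\le n+e-s<n$.
\end{proof}

We can now prove the main theorem. For $b=0$, let $\Omega_s\subset\Hom(W,V)$ be the variety of maps whose image is isotropic of dimension at most $s$. If $s\le\min(m,n/2)$, then $Y_s\to\Omega_s$ is a resolution of singularities and an isomorphism outside $\Omega_{s-1}$.

\begin{theorem}\label{thm:main}
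Let $0\le k\le n/2$, let $Y_k=\Tot_{\IGr(k,V)}(U^{\oplus a}\oplus(U^\perp)^{\oplus b})$, and let $d=n-k+1-e$.
\begin{enumerate}
\item If $d\ge0$, there is a semiorthogonal decomposition, linear over $[\A(V^{\oplus m})/H_0]$,
\[
D([Y_k/H_0])=\bigl\langle\,\mu(d,k-s)\copies\cK_s\,\bigr\rangle_{0\le s\le\min(k,e)},\tag{$\star$}\label{eq:star}
\]
and $\cK_0\simeq D([\A(V^{\oplus b})/H_0])$.
\item Let $d\ge0$, $b=0$, $H_0=1$ and $s\le\min(k,m)$. Then $\cK_s$ is a component of a decomposition of $D(Y_s)$ whose other components are supported over $\Omega_{s-1}$.
\item If $d\le0$, the derived category of each connected component of $Y_k$ has no nontrivial semiorthogonal decomposition.
\end{enumerate}
\end{theorem}
\begin{proof}
\step{1}{the decomposition}
The stack $\cX_k^+$ is $[\Tot(N)/\Gm]$ for the bundle $N=\Hom(W_2,U)\oplus T(U)$ on
\[
\bigl[\bigl(A\times\Tot_{\Gr(k,V)}\Hom(W_1,U)\bigr)/H_0\bigr].
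\]
The function $w$ corresponds to the section $(\alpha|_U,\omega|_U)$ of $N^\vee$. This section vanishes where $U$ is isotropic and $\alpha\in W_2\otimes(V/U)^\vee\cong W_2\otimes U^\perp$. Its zero locus is thus $[Y_k/H_0]$, which has the expected codimension. By Theorem \ref{thm:knorrer}, $D([Y_k/H_0])\simeq\MF(D(\cX_k^+))$.

Proposition \ref{prop:ordinary} and Lemma \ref{lem:MF}(1) split this category into $\mu(d,k-s)$ copies of $\cK_s$ for $0\le s\le k$. The terms with $s>e$ vanish by Lemma \ref{lem:vanishing}. Finally, $\cM_0=D([A/H])$ by Lemma \ref{lem:generation}, and $w=0$ on $\cX_0$. So $\cK_0\simeq D([A/H_0])$ by Theorem \ref{thm:knorrer}. This proves (1).

\step{2}{supports}
For $E\in D(Y_k)$, the image of its support in $\A(V^{\oplus m})$ is the support of the module $\Hom(E,E)$. So it is preserved by linear equivalences. Since $\mu(\,\cdot\,,0)=1$, each $\cK_{s'}$ with $s'\le s$ occurs in $D(Y_{s'})$, and hence is supported over $\Omega_{s'}$. Now (2) is \eqref{eq:star} for $k=s$.

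\step{3}{the range is optimal}
We follow the argument of Kawatani and Okawa \cite{KO15}. Let $Y$ be a component of $Y_k$ and $D(Y)=\langle\cA,\cB\rangle$. For a closed point $y$, consider the triangle $E_\cB\to\cO_y\to E_\cA\xrightarrow{\delta}E_\cB[1]$. A global function vanishing at $y$ acts by zero on $\cO_y$, hence on both projections. So they are supported on a fiber of the proper map $Y\to\A(V^{\oplus m})$, and Serre duality gives $\Hom(E_\cA,E_\cB\otimes\omega_Y)=0$.

For $d\le0$ the canonical bundle $\omega_Y=(\det U)^d$ has a section not vanishing at $y$. Multiplying $\delta$ by it, we see that $\delta=0$ near $y$. Since $\cO_y$ is indecomposable, one of $E_\cA,E_\cB$ vanishes near $y$. That object is zero, because $\Hom(E_\cA,E_\cA)=\Hom(\cO_y,E_\cA)$ and $\Hom(E_\cB,E_\cB)=\Hom(E_\cB,\cO_y)$.

Thus each skyscraper lies in $\cA$ or in $\cB$. By semiorthogonality, objects of $\cA$ and objects of $\cB$ then have disjoint supports. The supports of the two projections of $\cO_Y$ cover the connected variety $Y$, so one of them is all of $Y$. The other subcategory is therefore zero.
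\end{proof}

The multiplicities have a simple closed form.

\begin{lemma}\label{lem:mu}
The number $\mu(d,j)$ is the coefficient of $z^j$ in $(1+2z)^h$ if $d+j-1=2h$, and in $(1+z)(1+2z)^h$ if $d+j-1=2h+1$.
\end{lemma}
\begin{proof}
With $y=\sqrt{1+z^2}$, the definition gives
\[
\sum_j\mu(d,j)z^j=\tfrac12(1+y^{-1})(z+y)^d+\tfrac12(1-y^{-1})(z-y)^d.
\]
Since $(z\pm y)^2=2z(z\pm y)+1$, we get $\mu(d,j)=2\mu(d-1,j-1)+\mu(d-2,j)$. The proposed coefficients satisfy the same recursion, and they agree with $\mu$ for $d=0,1$.
\end{proof}

\begin{theorem}\label{thm:symplectic}
Let $V$ be symplectic of dimension $2r$, and let $1\le k\le r$. Put $N_1=2^{k-1}\binom{r-1}{k-1}$ and $N_0=2^k\binom rk-N_1$. There are $\A(V)$-linear semiorthogonal decompositions
\begin{align*}
D(\Tot(U))&=\langle\, N_0\copies\Vect,\ N_1\copies D(\A(V))\,\rangle,\\
D(\Tot(U^\perp))&=\langle\, N_1\copies\Vect,\ N_0\copies D(\A(V))\,\rangle,
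\end{align*}
where $\Vect$ is the derived category of the origin. The same holds $H_0$-equivariantly.
\end{theorem}
\begin{proof}
Here $e=m=1$ and $d=2r-k>0$. So only $\cK_0$ and $\cK_1$ occur in \eqref{eq:star}. By Lemma \ref{lem:mu} their multiplicities are $N_0$ and $N_1$. Theorem \ref{thm:main}(1) identifies $\cK_0$.

For $s=1$ we have $T(R)=0$, and $\varphi$ is an isomorphism on $\cX_1^-$. Hence $\cX_1^-=[(A\times\Hom(W,V))/H]$, and $\cM_1=D(\cX_1^-)$ by Lemma \ref{lem:generation}. We apply Theorem \ref{thm:knorrer}. If $(a,b)=(1,0)$, then $A=0$ and $w=0$, so $\cK_1\simeq D([\A(V)/H_0])$. If $(a,b)=(0,1)$, then $w$ is the pairing of $A$ with $\Hom(W,V)$, so $\cK_1$ is the derived category of the origin in $[A/H_0]$.
\end{proof}

\section{Global situation}\label{sec:global}

Let $X$ be a variety and $E$ a vector bundle of rank $n$ on it. Suppose that $E$ has a symplectic form, or a quadratic form with nondegenerate polarization. Let $\phi\colon E'\to E$ be any morphism from a vector bundle of rank $m$. The numbers $e$ and $d$ are as before.

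\begin{definition}
Let $\IGr_\phi(k,E)$ be the derived zero locus of the composition $E'\to E\to E/U$ on the relative isotropic Grassmannian $\IGr_X(k,E)$. Its points are the isotropic subspaces containing the image of $\phi$.
\end{definition}

Take $b=0$ and $H_0=\Aut(V,\omega)\times\GL(W)$. The triple $(E,E',\phi)$ defines a morphism from $X$ to $\cS=[\Hom(W,V)/H_0]$. We put $\cK_s(\phi)=\cK_s\otimes_{D(\cS)}\Perf(X)$.

\begin{theorem}\label{thm:global}
Let $1\le k\le n/2$.
\begin{enumerate}
\item If $d\ge0$, there is an $X$-linear semiorthogonal decomposition
\[
\Perf(\IGr_\phi(k,E))=\bigl\langle\,\mu(d,k-s)\copies\cK_s(\phi)\,\bigr\rangle_{0\le s\le\min(k,e)}.
\]
\item Let $E$ be symplectic and let $\phi$ be a regular section of $E$, with zero locus $Z$. Then $\IGr_\phi(k,E)$ is an ordinary scheme, and with $N_0,N_1$ as in Theorem \ref{thm:symplectic},
\[
\Dbcoh(\IGr_\phi(k,E))=\bigl\langle\,N_0\copies\Dbcoh(Z),\ N_1\copies\Dbcoh(X)\,\bigr\rangle .
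\]
The same holds for perfect complexes and for unbounded quasicoherent complexes.
\end{enumerate}
\end{theorem}
\begin{proof}
The variety $Y_k$ is the zero locus of a regular section of $\Hom(W,V/U)$ on $\Hom(W,V)\times\IGr(k,V)$. So $\IGr_\phi(k,E)$ is the derived base change of $[Y_k/H_0]\to\cS$, and (1) follows from Theorem \ref{thm:main} and Lemma \ref{lem:basechange}.

In (2), the morphism $\Tot(U)\to\A(V)$ is flat outside the origin by homogeneity. At a point over $Z$, the equations of $\IGr_\phi(k,E)$ are some of the coordinates of $\phi$ in a local frame of $E$, so they form a regular sequence. Hence the derived structure is trivial. Theorem \ref{thm:symplectic} and Lemma \ref{lem:basechange} give the decomposition for perfect complexes. Passing to ind-objects gives it for quasicoherent ones.

It remains to see that the embeddings $\Phi$ and their right adjoints $\Phi^R$ preserve $\Dbcoh$. Over $\cS$ each embedding has a left adjoint. For an embedding $p^*(-)\otimes M$, where $p$ is the map to $\cS$, this follows from Grothendieck duality. For an embedding of $D(BH_0)$ with generator $M$, the adjoint is $\Hom_{\Tot(U)}(-,M)^\vee$, which is finite-dimensional since $M$ has proper support. These adjoints are linear, so they induce left adjoints $\Phi^L$ on perfect complexes over $X$.

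Write $\mathcal{H}om_X$ for the pushforward to $X$ of the internal Hom. By Beilinson's resolution of the diagonal, a quasicoherent complex $M$ on a scheme projective over $X$ is bounded and coherent if and only if $\mathcal{H}om_X(Q,M)\in\Dbcoh(X)$ for all perfect $Q$. The claim now follows from the identities
\[
\mathcal{H}om_X(Q,\Phi M)=\mathcal{H}om_X(\Phi^LQ,M),\qquad\mathcal{H}om_X(Q,\Phi^RM)=\mathcal{H}om_X(\Phi Q,M).\qedhere
\]
\end{proof}

\section{Other homogeneous spaces}\label{sec:other}

\begin{theorem}\label{thm:classification}
Let $G$ be a simple simply connected group, $P$ a reduced parabolic subgroup, $V$ a finite-dimensional $G$-module, and $0\ne U\subsetneq V$ a $P$-submodule. Let $p\colon Y=G\times^PU\to\A(V)$ be the natural map. The following are equivalent.
\begin{enumerate}
\item $D(Y)$ has a semiorthogonal decomposition in which each component is generated by an exceptional object or is the image of a fully faithful functor $p^*(-)\otimes M$.
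\item The map $p$ is smooth over $\A(V)\setminus\{0\}$.
\item The representation identifies $G$ with $\SL(V)$, or with $\Symp(V)$ for a symplectic form on $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). The decomposition is $\A(V)$-linear, since $\cO$ generates $D(\A(V))$. An exceptional object is supported on one fiber of $p$. So for $v$ outside a finite set, Lemma \ref{lem:basechange} gives a full exceptional collection in $\Perf(Y_v)$, where $Y_v$ is the derived fiber.

Let $y\in Y_v$ be a closed point. Morphisms from a perfect complex to a bounded coherent complex on $Y_v$ form a finite-dimensional space. We can therefore mutate $\cO_y$ through the collection. The result is right orthogonal to $\Perf(Y_v)$, hence zero, so $\cO_y$ is perfect. Near $y$, the derived fiber is given by the Koszul algebra on the coordinates of $p-v$. If their differentials were dependent at $y$, then Tate's minimal resolution of $\cO_y$ would contain a divided power variable and would be infinite. So $p$ is smooth over $v$. Since $p$ commutes with scaling, it is smooth over every $v\ne0$.

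(2)$\Rightarrow$(3). Over $\A(V)\setminus\{0\}$ the map $p$ is smooth and proper with nonempty source, so it is surjective. Choose a Borel subgroup $B\subset P$ and declare its roots positive. Let $v\in V$ be a $B$-eigenvector. The set $\{gP: v\in gU\}$ is nonempty, closed and $B$-stable, so it contains the base point of $G/P$. Thus $v\in U$, and smoothness at this point says that $U+\mathfrak{g}v=V$.

Choose a nonzero $B$-equivariant functional $\xi\colon V\to V/U\to\kk_\eta$. Then $\xi(v)=0$ and $\xi(\mathfrak{g}v)\ne0$ for every $B$-eigenvector $v$. The kernel of the induced map $V\to\Ind_B^G\kk_\eta$ is a $G$-submodule killed by $\xi$. It contains no $B$-eigenvector, so it is zero. Hence $V$ is a submodule of the dual Weyl module $\nabla(\lambda)$, where $\lambda=w_0\eta$ and $w_0$ is the longest element of the Weyl group. In particular $v$ has weight $\lambda$.

The conditions $\xi(v)=0$ and $\xi(\mathfrak{g}v)\ne0$ force $\lambda-w_0\lambda$ to be a root. This root is the sum of two nonzero dominant weights. Every dominant root is a fundamental weight, except for $\varpi_1+\varpi_l$ in type $A_l$ and $2\varpi_1$ in type $C_l$, where we identify $B_2=C_2$ and $D_3=A_3$. So $\nabla(\lambda)$ is the standard representation of $\SL_{l+1}$, its dual, or the standard representation of $\Symp_{2l}$. These are irreducible, so $V=\nabla(\lambda)$.

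(3)$\Rightarrow$(1). The $B$-submodules of $V$ are the members of the standard complete flag. In the symplectic case this means that $U$ or $U^\perp$ is isotropic. So $Y$ is the pullback to $G/P$ of a total space $Y'$ of one of three kinds: $\Tot(U)$ on a Grassmannian, or $\Tot(U)$ or $\Tot(U^\perp)$ on a symplectic Grassmannian. Statement (1) holds for $Y'$ by the remark after Proposition \ref{prop:ordinary} and by Theorem \ref{thm:symplectic}.

The map $Y\to Y'$ is a tower of ordinary and symplectic Grassmann bundles. By the case $m=0$ of that remark and of Theorem \ref{thm:main}, together with Lemma \ref{lem:basechange}, the category $D(Y)$ decomposes $Y'$-linearly into copies of $D(Y')$. This proves (1).
\end{proof}

\end{document}
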